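\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{rhp}{Riemann-Hilbert Problem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Cin}{C^{\mathrm{in}}}
\newcommand{\qP}{q\mathrm{P}_{\mathrm{VI}}}
\DeclareMathOperator{\diag}{diag}

\title{Zeros of the $q$-Painlev\'e VI tau functions from a single Casoratian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Desiraju and Roffelsen defined four tau functions for the $q$-difference sixth
Painlev\'e equation as Fredholm determinants, and matched their zeros with four
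exceptional lines of the initial value space. We give a short proof of this
correspondence. The four tau functions vanish together with the four leading
coefficients of one row vector, and the Casoratian of that vector locates the
transcendent. Neither B\"acklund transformations nor the time evolution are used.
We show that the correspondence can fail for reducible monodromy, and we prove it at
every time at which it is true. The same vector yields the formulas for the
transcendents in terms of the tau functions.
\end{abstract}

\maketitle

\section{Introduction}

The zeros of a Painlev\'e tau function have two meanings. They are the times at which
a Riemann-Hilbert problem (RHP) has no solution, and the times at which the
transcendent meets a distinguished curve in its initial value space. For Painlev\'e VI
the tau function is a Fredholm determinant \cite{GL}, namely the Widom constant of an
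RHP on a circle \cite{CGL}. Gavrylenko \cite{Gav} carried this construction over to
$q$-Painlev\'e III$_3$. Desiraju and Roffelsen \cite{DR} did so for the equation $\qP$
of Jimbo and Sakai \cite{JS}, using the factorised RHP of \cite{Rof}. Their main
theorem, \cite[Theorem 1.1]{DR}, matches the zeros of four Widom constants
$\tau_1,\dots,\tau_4$ with four exceptional lines $E_1,\dots,E_4$.

The proof in \cite{DR}, the only one we know of, has two parts. The case of $\tau_1$ is
deduced from the solvability theorem of Joshi and Roffelsen \cite[Theorem 2.12]{JR},
together with a result of Bertola \cite{Ber}. The case of $\tau_3$ is reduced to it by
computing gauge transformations of two hypergeometric systems, then a Schlesinger
transformation, then the induced B\"acklund transformation and its action on the blown-up
surface. The other two cases are stated to be similar.

We replace both parts with one argument. The RHP has a row solution $\psi$ with two
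leading coefficients $\ell_1,\ell_2$ at $z=\infty$ and two more, $\ell_3,\ell_4$, at
$z=0$. It can be chosen analytic in time even where the matrix solution has a pole, and
$\tau_j$ vanishes exactly when $\ell_j$ does. Its Casoratian is a linear polynomial in
$z$, with coefficients proportional to $\ell_1\ell_2$ and $\ell_3\ell_4$. The root of
this polynomial is the first transcendent, and the value of $\psi(qz)/\psi(z)$ at the
root gives the second. Besides standard Fredholm theory \cite{Sim}, the proof uses only
the classical connection formula for Heine's series, which already enters the definition
of the tau function.

Several of the ideas come from earlier work. Taking coordinates from the unique section
of a bundle $\mathcal O\oplus\mathcal O(-1)$, and controlling the bundle through
irreducibility, is the method of Arinkin and Borodin \cite{AB1,AB2}, developed for
$q$-connections by Knizel \cite{Kni}. Our form of the Widom constant is that of
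\cite{CGL}, read as a determinant attached to two subspaces as in \cite{SW}. That
quotients of tau functions are leading coefficients of the linear problem goes back to
Jimbo and Miwa \cite{JM}. For $\qP$ it appears in the conformal block approach of Jimbo,
Nagoya and Sakai \cite{JNS}, who also exploit the antiperiodic theta function used in
Lemma \ref{lem:shift}. Finite rank perturbations of Widom constants, as in Section
\ref{sec:formulas}, are used in \cite{Gav,DR}.

\subsection{Main results}
Our hypotheses on the parameters are those of \cite{DR}, whose $\sigma_{0t},s_{0t},r_{0t}$
we write as $\sigma,s,r$. Let $0<q<1$ and $\Lambda=\Z+\frac{2\pi i}{\log q}\Z$. Let
$s\in\C^*$, and let $\theta_0,\theta_t,\theta_1,\theta_\infty,\sigma\in\C$ satisfy
\begin{equation}\label{eq:hyp}
2\theta_0,\ 2\theta_t,\ 2\theta_1,\ 2\theta_\infty,\
\sigma\pm\theta_0\pm\theta_t,\ \sigma\pm\theta_1\pm\theta_\infty\notin\Lambda,
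\qquad 0<\Re\sigma<\tfrac12,
\end{equation}
for all choices of signs. Time varies in
$\cT=\C\setminus(\mathbb R_{\ge0}\cup q^{\Z\pm\theta_t\pm\theta_1})$.
These data determine a connection matrix $C(z,t)$, a solution $(f,g)$ of $\qP$ and a
Widom constant $\tau(t)$, all defined in Sections \ref{sec:setup} and \ref{sec:widom}.
Let $\tau_j$ be $\tau$ with $(\theta_0,\theta_\infty,\sigma,s)$ replaced by
\begin{equation}\label{eq:shifts}
\begin{aligned}
j=1&:\ (\theta_0,\theta_\infty,\sigma,s), &
j=3&:\ (\theta_0+\tfrac12,\theta_\infty-\tfrac12,\tfrac12-\sigma,-s^{-1}),\\
j=2&:\ (\theta_0,\theta_\infty-1,\sigma,s),\quad &
j=4&:\ (\theta_0-\tfrac12,\theta_\infty-\tfrac12,\tfrac12-\sigma,-s^{-1}).
\end{aligned}
\end{equation}
Each of these parameter sets satisfies \eqref{eq:hyp}.

The initial value space is an open part of a blow-up of $\mathbb P^1\times\mathbb P^1$
at eight points. The lines $E_1,\dots,E_4$ lie above the four distinct points
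$(\infty,g_1)$, $(\infty,g_2)$, $(0,g_3)$, $(0,g_4)$, where
\[
g_1=q^{-\theta_\infty},\qquad g_2=q^{\theta_\infty-1},\qquad
g_3=q^{\theta_0-1}t,\qquad g_4=q^{-\theta_0-1}t.
\]
In the coordinates
\[
u_1=u_2=1/f,\qquad u_3=u_4=f,\qquad v_j=(g-g_j)/u_j,
\]
one has $E_j=\{u_j=0,\ v_j\in\C\}$. Thus $(f,g)$ lies on $E_j$ at time $t_*$ when
$u_j(t)\to0$ and $v_j(t)$ has a finite limit as $t\to t_*$.
Following \cite{JR}, we call $C(\cdot,t)$ \emph{irreducible} if none of its entries
vanishes identically in $z$.

\begin{theorem}\label{thm:main}
Let $t_*\in\cT$. The equivalences
\begin{equation}\label{eq:main}
(f(t_*),g(t_*))\in E_j\iff\tau_j(t_*)=0\qquad(1\le j\le4)
\end{equation}
all hold if and only if at most one of the numbers $\tau_j(t_*)$ is zero. This is always
the case when $C(\cdot,t_*)$ is irreducible.
\end{theorem}

In \cite[Theorem 1.1]{DR}, \eqref{eq:main} is asserted for every $t_*\in\cT$. However, the
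solvability theorem of \cite{JR} that is invoked there assumes irreducibility, which does
not follow from \eqref{eq:hyp}. The next result shows that exceptions are rare but do
occur. Theorem \ref{thm:main} is therefore the assertion of \cite{DR} in the full range in
which it is true.

\begin{proposition}\label{prop:exceptions}
\textup{(i)} $C(\cdot,t)$ is irreducible whenever $t\notin q^{\Z\pm\theta_0\pm\theta_\infty}$.
Given the other parameters, it is irreducible for every $t\in\cT$ unless $s$ takes one of
at most four values.

\textup{(ii)} There are parameters satisfying \eqref{eq:hyp} and a time $t_*\in\cT$ with
$\tau_1(t_*)=\tau_4(t_*)=0$. There \eqref{eq:main} is false.
\end{proposition}

The method also gives \cite[Theorems 1.2 and 1.3]{DR}.

\begin{theorem}\label{thm:formulas}
As meromorphic functions on $\cT$,
\[
f=m\,r^{-1}(-t)^{1-2\sigma}\,\frac{\tau_3\tau_4}{\tau_1\tau_2},\qquad
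g(t)=\frac{\tau_2(t)\tau_1(t/q)-\tau_1(t)\tau_2(t/q)}
{q^{\theta_\infty}\tau_2(t)\tau_1(t/q)-q^{1-\theta_\infty}\tau_1(t)\tau_2(t/q)},
\]
where $r$ is defined in \eqref{eq:r} and
\[
m=\frac{(1-q^{\theta_t+\theta_0+\sigma})(1-q^{\theta_t-\theta_0+\sigma})
(1-q^{\theta_1+\theta_\infty+\sigma})}
{q^{\theta_t}(q^\sigma-q^{-\sigma})^2(1-q^{\theta_1+\theta_\infty-\sigma})}.
\]
\end{theorem}

The multiplier printed in \cite[Theorem 1.3]{DR} is $-m$. Our sign agrees with the
leading coefficient $F_{1,-1}$ of the expansion of $f$ quoted in \cite[Theorem 2.5]{DR}.

\subsection{Overview of the paper}
Section \ref{sec:setup} defines the RHP and computes the Casoratian. Section
\ref{sec:widom} expresses the Widom constant through two subspaces of $L^2$. Theorem
\ref{thm:main} is proved in Sections \ref{sec:origin} and \ref{sec:ivs}. Proposition
\ref{prop:exceptions} and Theorem \ref{thm:formulas}, on which it does not depend, are
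proved in Sections \ref{sec:red} and \ref{sec:formulas}.

\section{Setup: the $\qP$ RHP and its row solutions}\label{sec:setup}

\subsection{Notation}
Put $(z;q)_\infty=\prod_{k\ge0}(1-q^kz)$, $\theta_q(z)=(z;q)_\infty(q/z;q)_\infty$ and
$\Gamma_q(x)=(1-q)^{1-x}(q;q)_\infty/(q^x;q)_\infty$. Then $\theta_q(qz)=-\theta_q(z)/z$ and
\begin{equation}\label{eq:gamma}
\Gamma_q(x+1)=\frac{1-q^x}{1-q}\,\Gamma_q(x),\qquad
\Gamma_q(x)\Gamma_q(1-x)\theta_q(q^x)=(1-q)(q;q)_\infty^2 .
\end{equation}
A sign $\pm$ inside $\Gamma_q(\cdot)$ or $(\cdot\,;q)_\infty$ means the product over both
signs. The matrix indices $1,2$ are also written $+,-$. We use the Pauli matrices
$\sigma_1,\sigma_3$, the unit rows $e_1,e_2$, and $Z=\diag(z,1)$.

\subsection{The connection matrix}
For $2x,2y,2\nu,\nu\pm x\pm y\notin\Lambda$, let $K(z;x,\nu,y)$ have the entries
\begin{equation}\label{eq:K}
K_{\alpha\beta}=\frac{\Gamma_q(2\alpha x)\,\Gamma_q(2\beta y)\,
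\theta_q(q^{\alpha x-\beta y}z)}
{\Gamma_q(\alpha x+\beta y-\nu)\,\Gamma_q(1+\nu+\alpha x+\beta y)}
\qquad(\alpha,\beta=\pm).
\end{equation}
This is the connection matrix of Heine's hypergeometric system. Watson's connection
formula \cite[(4.3.2)]{GR}, in the matrix form of \cite[\S\S4.2--4.3]{Rof}, gives
$K=K_0^{-1}K_\infty$. Here $K_0^{-1}$ is entire, $K_\infty$ is analytic on
$\mathbb P^1\setminus\{0\}$, $K_\infty(\infty)=I$, and, with $h=K_0(0)$,
\begin{equation}\label{eq:heine}
\det K_\infty=(q^{1\pm\nu}/z;q)_\infty,\qquad
\det K_0=\det h\,/\,(q^{\pm\nu}z;q)_\infty .
\end{equation}

Set $C^i=K(\cdot\,;-\theta_0,\theta_t,\sigma)$ and
$C^e=K(\cdot\,;\sigma,\theta_1,\theta_\infty)$.\footnote{In the entries $c^i_{11}$ and
$c^e_{22}$ displayed in \cite[\S2.2]{DR}, one sign of $\sigma$ is misprinted. Formula
\eqref{eq:K} is the one that matches the parametrices of that paper.}
Their factors $K_0,K_\infty$ are the parametrices $\Psi^i_0,\Psi^i_\infty$ and
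$\Psi^e_0,\Psi^e_\infty$, and we write $h^i,h^e$ for the two matrices $h$. The connection
matrix of $\qP$ is
\[
C=\Cin C^e,\qquad \Cin=D\,C^i(z/t)\,R,
\]
where $D=q^{u(u-1)/2}(-t)^{1+\theta_0\sigma_3}$ with $u=\log_q(-t)$, and
$R=(-t)^{\sigma\sigma_3}\diag(r,1)$ with
\begin{equation}\label{eq:r}
r=s\,q^{2\sigma(1-\theta_t-\theta_1)}\frac{\Gamma_q(1-2\sigma)^2}{\Gamma_q(1+2\sigma)^2}\,
\frac{\Gamma_q(1+\theta_t+\sigma\pm\theta_0)\,\Gamma_q(1+\theta_1+\sigma\pm\theta_\infty)}
{\Gamma_q(1+\theta_t-\sigma\pm\theta_0)\,\Gamma_q(1+\theta_1-\sigma\pm\theta_\infty)} .
\end{equation}
The functional equation of $\theta_q$ gives
\begin{equation}\label{eq:Cq}
C(qz,t)=tz^{-2}q^{\theta_0\sigma_3}C(z,t)q^{\theta_\infty\sigma_3},\qquad C(z,qt)=zC(z,t).
\end{equation}
For $t\in\cT$, the four points of $X=\{q^{\pm\theta_t}t,q^{\pm\theta_1}\}$ lie on distinct
$q$-lines. By \eqref{eq:heine}, $\det C=c\,\Delta_0\Delta_\infty$, where
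\[
\Delta_0=\prod_{x\in X}(z/x;q)_\infty,\qquad
\Delta_\infty=\prod_{x\in X}(qx/z;q)_\infty,\qquad
c=c(t)=\frac{r\det D}{\det h^i\det h^e}\neq0 .
\]

\subsection{Row solutions and the Casoratian}
A \emph{row solution} is a pair $\psi=(\psi_0,\psi_\infty)$ of row vectors, analytic on
$\C\setminus q^{\Z_{\le0}}X$ and on $\C^*$ respectively, with $\psi_\infty=\psi_0C$.

\begin{rhp}
Find $\Psi=(\Psi_0,\Psi_\infty)$ whose two rows $\psi^{(1)},\psi^{(2)}$ are row solutions,
with $\Psi_\infty=I+O(z^{-1})$ as $z\to\infty$.
\end{rhp}

By \eqref{eq:Cq}, the operator
\[
S\psi=\bigl(t\,\psi_0(qz)q^{\theta_0\sigma_3},\ z^2\psi_\infty(qz)q^{-\theta_\infty\sigma_3}\bigr)
\]
maps row solutions to row solutions. For two row solutions put
\[
[\psi,\chi]=\Delta_\infty^{-1}\det\begin{pmatrix}\psi_\infty\\ \chi_\infty\end{pmatrix}
=c\,\Delta_0\det\begin{pmatrix}\psi_0\\ \chi_0\end{pmatrix}.
\]
The first expression is analytic on $\C^*\setminus q^{\Z_{>0}}X$ and the second on
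$\C\setminus q^{\Z_{\le0}}X$. These sets cover $\C$, so $[\psi,\chi]$ is entire.

If $\Psi$ solves the RHP, Liouville's theorem gives $[\psi^{(1)},\psi^{(2)}]=1$, that is,
$\det\Psi_\infty=\Delta_\infty$. Define $A$ by $S\Psi=A\Psi$. Its entries are brackets and
are $O(z^2)$, so $A$ is a polynomial, and
$\det A=z^4\Delta_\infty(qz)/\Delta_\infty(z)=\prod_{x\in X}(z-x)$. The transcendents are
defined by
\begin{equation}\label{eq:fg}
A_{12}=q^{\theta_\infty}w\,(z-f),\qquad A_{22}(f)=q(f-q^{\theta_1})(f-q^{-\theta_1})\,g .
\end{equation}
Since $A(f)$ is triangular, the formula for $\det A$ turns the second equation into
\begin{equation}\label{eq:A11}
q\,g\,A_{11}(f)=(f-q^{\theta_t}t)(f-q^{-\theta_t}t).
\end{equation}

Let $\cV_t$ be the space of row solutions with $\psi_\infty=(O(1),O(z^{-1}))$ at infinity.
For $\psi\in\cV_t$ write
\[
\psi_\infty=(y_1,\ y_2/z),\qquad\psi_0=(y_3,\ y_4),
\]
and let $\ell_j(\psi)$ be the value of $y_j$ at $z=\infty$ for $j=1,2$, and at $z=0$ for
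$j=3,4$. The Casoratian $[\psi,S\psi]$ is entire and $O(z)$. Reading off its leading term
at infinity and its value at zero, we get
\begin{equation}\label{eq:cas}
[\psi,S\psi]=(q^{\theta_\infty-1}-q^{-\theta_\infty})\,\ell_1\ell_2\,z
-c\,t\,(q^{\theta_0}-q^{-\theta_0})\,\ell_3\ell_4 .
\end{equation}
Both differences in parentheses are nonzero by \eqref{eq:hyp}.

\section{The Widom constant and two subspaces}\label{sec:widom}

Put $P=\Psi^i_\infty(z/t)R$, $Q=\Psi^e_0$ and $J=PQ^{-1}$. Call a smooth, positively
oriented Jordan curve $\gamma$ \emph{admissible} if $0$ and $q^{\Z_{>0}\pm\theta_t}t$ lie
inside it and $q^{\Z_{\le0}\pm\theta_1}$ lies outside. Then $P^{\pm1}$ is analytic outside
$\gamma$, including at infinity, and $Q^{\pm1}$ is analytic inside.

Let $\cH=L^2(\gamma,\C^2)=\cH_+\oplus\cH_-$ be the splitting into functions analytic
inside $\gamma$ and functions analytic outside and vanishing at infinity, with Cauchy
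projections $\Pi_\pm$. With $T_J=\Pi_+J$ acting on columns, the Widom constant is
\[
\tau(t)=\det\nolimits_{\cH_+}(T_JT_{J^{-1}}).
\]
In \cite{DR} this is taken on a fixed admissible circle for small $t$, and continued
analytically to $\cT$.

Except in the next proof, $\cH$ consists of rows. Consider
\[
U=\cH_+P,\quad W=\cH_-Q,\qquad
p_U\phi=\Pi_+(\phi P^{-1})P,\quad p_W\phi=\Pi_-(\phi Q^{-1})Q .
\]
So $p_U$ projects onto $U$ along $\cH_-P=\cH_-$, and $p_W$ projects onto $W$ along
$\cH_+Q=\cH_+$. Hence $(p_U,p_W):\cH\to U\times W$ is an isomorphism. Let $M=p_U+p_W$.

\begin{lemma}\label{lem:tau}
The operator $M-1$ is trace class and $\tau=\det M$. This number does not depend on the
admissible curve, is analytic in $t\in\cT$, and tends to $1$ as $t\to0$. It vanishes if and
only if $U\cap W\ne0$.
\end{lemma}

\begin{proof}
On columns, let $\mathsf a=Q^{-1}\Pi_+Q-\Pi_+$ and $\mathsf b=P^{-1}\Pi_+P-\Pi_+$. Their
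kernels with respect to $dz'/2\pi i$ are
\[
\frac{Q(z)^{-1}Q(z')-I}{z'-z},\qquad\frac{P(z)^{-1}P(z')-I}{z'-z}.
\]
These are smooth, so both operators are trace class. The operator $\mathsf a$ kills $\cH_+$
and maps into $\cH_+$, while $\mathsf b$ kills $\cH_-$ and maps into $\cH_-$. Since
$T_J=T_PQ^{-1}$ and $T_P^{-1}=T_{P^{-1}}$, we have on $\cH_+$
\[
T_P^{-1}(T_JT_{J^{-1}})T_P=(Q^{-1}\Pi_+Q)(P^{-1}\Pi_+P)=1+\mathsf{ab}.
\]
By the Schur complement formula, $\tau=\det_\cH(1+\mathsf a-\mathsf b)$. Under the pairing
$\oint\phi\phi'\,dz$ of rows with columns, $\Pi_\pm$ transposes to $\Pi_\mp$. So
$1+\mathsf a-\mathsf b=Q^{-1}\Pi_+Q+P^{-1}\Pi_-P$ transposes to $M$, and $\tau=\det M$. The
kernel of $M$ is isomorphic to $U\cap W$, which proves the last claim.

The two kernels are analytic in each variable on
$\C^*\setminus(q^{\Z_{>0}\pm\theta_t}t\cup q^{\Z_{\le0}\pm\theta_1})$, and all admissible
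curves are homologous in this domain. By Cauchy's theorem, every term of the Fredholm series
is independent of $\gamma$. A curve stays admissible when $t$ moves slightly, so $\tau$ is
analytic. Finally, on a fixed small circle $\mathsf a$ is independent of $t$, and
$\|\mathsf b\|=O(|t|^{1-2\Re\sigma})$ because $\Psi^i_\infty(z/t)=I+O(t)$ near the circle.
Hence $\tau\to1$.
\end{proof}

In particular each $\tau_j$ has isolated zeros in the connected domain $\cT$.

From now on, $\gamma$ has $0$ and all of $q^{\Z_{>0}}X$ inside, and all of $q^{\Z_{\le0}}X$
outside. Such a curve exists because these two sets are disjoint and accumulate only at $0$
and at $\infty$ respectively. Now $\Psi^i_0(z/t)^{\pm1}$ is analytic inside $\gamma$ and
$(\Psi^e_\infty)^{\pm1}$ is analytic outside, so
\[
U=\cH_+\Cin,\qquad W=\cH_-(C^e)^{-1}.
\]
We enlarge $W$ by one dimension. Since $\cH_-Z=\cH_-\oplus\C e_1$,
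\[
\widehat W:=\cH_-Z\,(C^e)^{-1}=W\oplus\C\omega,\qquad
\omega=e_1\Psi^e_\infty(C^e)^{-1}=e_1Q .
\]
Write elements of $U$ as $\psi_0\Cin$ and elements of $\widehat W$ as
$\psi_\infty(C^e)^{-1}$. This defines $\ell_3,\ell_4$ on $U$ and $\ell_1,\ell_2$ on
$\widehat W$, and $W=\widehat W\cap\ker\ell_1$. An element of $U\cap\widehat W$ satisfies
$\psi_\infty=\psi_0C$ on $\gamma$. This relation continues $\psi_\infty$ inwards and
$\psi_0$ outwards to a row solution. We may therefore identify
\begin{equation}\label{eq:V}
\cV_t=U\cap\widehat W .
\end{equation}

\begin{proposition}\label{prop:rhp}
The RHP is solvable at $t\in\cT$ if and only if $\tau(t)\ne0$. Its solution is unique and
meromorphic in $t$.
\end{proposition}

\begin{proof}
If $\tau\ne0$, then $p_UM^{-1}(e_kQ)$ lies in $U\cap(e_kQ+W)$ and continues, as above, to a
row $\psi^{(k)}$ with the required normalisation. It is unique because $U\cap W=0$, and it is
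meromorphic in $t$ because $M^{-1}$ is. Conversely, suppose $\Psi$ exists and
$\psi\in U\cap W$. Both brackets $[\psi,\psi^{(k)}]$ are entire and vanish at infinity. They
are therefore zero, and so is $\psi$.
\end{proof}

\section{Tau functions and $q$-Painlev\'e VI solutions}

\subsection{The four tau functions as four linear conditions}\label{sec:origin}
Let $U_j,W_j$ be the spaces $U,W$ for the $j$th parameter set in \eqref{eq:shifts}. The set
$X$ is the same for all four, so we use one curve $\gamma$.

\begin{lemma}\label{lem:shift}
For each $j$ there is a matrix $N(z)$, analytic and invertible on $\C^*$, such that right
multiplication by $N^{-1}$ takes $(\cH_+,\cH_-,U_j,W_j)$ to
\[
\begin{aligned}
&(\cH_+,\ \cH_-,\ U,\ \widehat W\cap\ker\ell_j)&&\text{if }j=1,2,\\
&(\cH_+Z,\ \cH_-Z,\ U\cap\ker\ell_j,\ \widehat W)&&\text{if }j=3,4.
\end{aligned}
\]
\end{lemma}

\begin{proof}
For $j=1$ take $N=I$. For the other cases we rewrite $\Cin$ and $C^e$ in terms of
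\[
\Theta(\xi)=q^{\xi(\xi-1)/2}\theta_q(q^\xi),\qquad\Theta(\xi+1)=-\Theta(\xi).
\]
In \eqref{eq:K} put $z=q^\xi$, $a=\alpha x$, $b=\beta y$, and apply the reflection formula
in \eqref{eq:gamma} to $\Gamma_q(a+b-\nu)$. Up to a nonzero factor independent of
$\xi,\alpha,\beta$, the entry $K_{\alpha\beta}$ equals
\[
q^{-\xi(\xi-1)/2}\cdot\Gamma_q(2a)q^{(1+\nu-\xi)a}\cdot\Gamma_q(2b)q^{(\nu+\xi)b}
\cdot G\cdot\Theta(a+b-\nu)\,\Theta(\xi+a-b),
\]
where
\[
G=\frac{\Gamma_q(1+\nu-a-b)}{\Gamma_q(1+\nu+a+b)}
=\frac{\Gamma_q(1+\nu-a\pm y)}{\Gamma_q(1+\nu+b\pm x)}
=\frac{\Gamma_q(1+\nu-b\pm x)}{\Gamma_q(1+\nu+a\pm y)} .
\]
The last two forms of $G$ are products of a row factor and a column factor. We use the first
of them for $C^i$ and the second for $C^e$. Write $z/t=q^\eta$, with
$(\xi-\eta)\log q=\log(-t)+\pi i$. We obtain
\begin{equation}\label{eq:normal}
\begin{aligned}
\Cin&=q^{-\eta(\eta-1)/2}\,d_1\,z^{\theta_0\sigma_3}\,B^i\diag(\hat s,1)\,z^{\sigma\sigma_3}\,d_2,\\
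C^e&=q^{-\xi(\xi-1)/2}\,d_2^{-1}\,z^{-\sigma\sigma_3}\,B^e\,z^{\theta_\infty\sigma_3}\,d_3,
\end{aligned}
\end{equation}
where the $d_k$ are invertible diagonal matrices independent of $z$, and
\[
\begin{aligned}
B^i_{\alpha\epsilon}&=\Theta(\epsilon\sigma-\alpha\theta_0-\theta_t)\,
\Theta(\eta-\alpha\theta_0-\epsilon\sigma),\\
B^e_{\epsilon\beta}&=\Theta(\epsilon\sigma+\beta\theta_\infty-\theta_1)\,
\Theta(\xi+\epsilon\sigma-\beta\theta_\infty).
\end{aligned}
\]
To find $\hat s$, note that the factors carrying the middle index $\epsilon$ multiply to
$R_{\epsilon\epsilon}\,n(\epsilon\sigma)$, where
\[
n(\mu)=\frac{\Gamma_q(2\mu)^2\,q^{(1+\theta_t+\theta_1)\mu}\,(-t)^{-\mu}e^{-\pi i\mu}}
{\Gamma_q(1+\theta_t+\mu\pm\theta_0)\,\Gamma_q(1+\theta_1+\mu\pm\theta_\infty)} .
\]
So by \eqref{eq:r} and \eqref{eq:gamma},
\[
\hat s=r(-t)^{2\sigma}\frac{n(\sigma)}{n(-\sigma)}
=s\,e^{-2\pi i\sigma}q^{4\sigma}\Bigl(\frac{1-q^{-2\sigma}}{1-q^{2\sigma}}\Bigr)^2
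=s\,e^{-2\pi i\sigma}.
\]

Tildes now mark shifted quantities, and $d,d'$ are invertible diagonal matrices independent
of $z$. For $j=2$, the quantities $B^i$, $B^e$ and $\hat s$ do not change. Hence
\eqref{eq:normal} gives, with $N=d_2^{-1}\tilde d_2$,
\[
\widetilde C^{\mathrm{in}}=d\,\Cin N,\qquad\widetilde C^e=N^{-1}C^e z^{-\sigma_3}d'.
\]
The claim follows, since $\cH_-z^{\sigma_3}(C^e)^{-1}=\widehat W\cap\ker\ell_2$.

For $j=3,4$, the number $\hat s$ is inverted. Compare a shifted entry of $B^i$ or $B^e$ with
the original entry having the opposite $\epsilon$. One argument of $\Theta$ is the same and
the other differs by $\pm1$. Hence $\widetilde B^i=-B^i\sigma_1$ and
$\widetilde B^e=-\sigma_1B^e$. Now \eqref{eq:normal} gives, with
$N=d_2^{-1}Z^{-1}\sigma_1\tilde d_2$,
\[
\widetilde C^{\mathrm{in}}=d\,Z_j\Cin N,\qquad\widetilde C^e=N^{-1}C^eZ^{-1}d',
\]
where $Z_3=\diag(z,1)$ and $Z_4=\diag(1,z)$. The claim follows, since
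$\cH_\pm N^{-1}=\cH_\pm Z$ and $\cH_+Z_j\Cin=U\cap\ker\ell_j$.
\end{proof}

Lemmas \ref{lem:tau} and \ref{lem:shift}, with \eqref{eq:V}, give the following criterion.

\begin{corollary}\label{cor:zeros}
$\tau_j(t)=0$ if and only if $\ell_j(\psi)=0$ for some nonzero $\psi\in\cV_t$.
\end{corollary}

\subsection{The exceptional lines: proof of Theorem \ref{thm:main}}\label{sec:ivs}
The lines $E_j$ are pairwise disjoint, so \eqref{eq:main} cannot hold if two of the
$\tau_j(t_*)$ vanish. Assume that at most one of them vanishes. Steps 1--3 prove
\eqref{eq:main}, and Step 4 shows that irreducibility implies this assumption.

\medskip\noindent\emph{Step 1: an analytic row solution.}
Fix one curve $\gamma$ for all $t$ near $t_*$. The operator
\[
\cH\oplus\C\to\cH,\qquad(\phi,\lambda)\mapsto M\phi-\lambda\omega,
\]
is analytic in $t$ and Fredholm of index one. The map $(\phi,\lambda)\mapsto p_U\phi$
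identifies its kernel with $U\cap\widehat W=\cV_t$. By Corollary \ref{cor:zeros}, some
$\ell_k$ is injective on $\cV_{t_*}$. So at $t_*$ the kernel is a line and the operator is
onto. Adjoining a bounded functional that is nonzero on this line makes the operator
invertible for $t$ near $t_*$. Hence $\cV_t$ is a line, spanned by a vector $\psi$ that is
analytic in $t$.

By Cauchy's formula the functions $y_j$ of $\psi$ are jointly analytic in $(z,t)$, near
$z=\infty$ for $j=1,2$ and near $z=0$ for $j=3,4$. By Corollary \ref{cor:zeros}, the analytic
function $\ell_j=\ell_j(\psi)$ of $t$ has the same zero set as $\tau_j$.

\medskip\noindent\emph{Step 2: the value of $f$.}
For $t\ne t_*$ near $t_*$, no $\ell_j$ vanishes and the RHP is solvable. As
$\psi^{(1)}\in\cV_t$, we have $\psi=\ell_1\psi^{(1)}$, and so
\begin{equation}\label{eq:row}
S\psi=A_{11}\psi+\ell_1A_{12}\psi^{(2)},\qquad[\psi,S\psi]=\ell_1^2A_{12}.
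\end{equation}
Comparing \eqref{eq:cas} with \eqref{eq:fg}, we find
\begin{equation}\label{eq:f}
f=\frac{c\,t\,(q^{\theta_0}-q^{-\theta_0})}{q^{\theta_\infty-1}-q^{-\theta_\infty}}\,
\frac{\ell_3\ell_4}{\ell_1\ell_2}.
\end{equation}
If no $\tau_j(t_*)$ vanishes, then $f(t_*)\in\C^*$ and the solution lies on none of the four
lines. If $\tau_j(t_*)=0$, then the other three coefficients are nonzero at $t_*$, so
$u_j(t_*)=0$.

\medskip\noindent\emph{Step 3: the value of $g$.}
Suppose $\tau_j(t_*)=0$, and let $k$ be the other index in the pair $\{1,2\}$ or $\{3,4\}$
containing $j$. At $z=f$, equations \eqref{eq:row} and \eqref{eq:A11} give
\[
q\,g\,(S\psi)(f)=(f-q^{\theta_t}t)(f-q^{-\theta_t}t)\,\psi(f).
\]
In each of the four cases, the component containing $y_k$ reads
\[
g=g_j\,(1-q^{\theta_t}\rho\,u_j)(1-q^{-\theta_t}\rho\,u_j)\,\frac{y_k(f)}{y_k(qf)},
\qquad\rho=\begin{cases}t&(j=1,2),\\1/t&(j=3,4).\end{cases}
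\]
Since $\ell_k(t_*)\neq0$, the factor multiplying $g_j$ is an analytic function of two
independent variables $(u_j,t)$ near $(0,t_*)$. It equals $1$ when $u_j=0$. Therefore
$v_j=(g-g_j)/u_j$ is analytic at $t_*$. The solution lies on $E_j$, and hence on none of the
other lines. This proves \eqref{eq:main}.

\medskip\noindent\emph{Step 4: common zeros force reducibility.}
Suppose that two of the $\tau_j$ vanish at some $t\in\cT$. We claim that a nonzero
$\psi\in\cV_t$ is killed by two of the $\ell_j$. If $\dim\cV_t=1$, this is Corollary
\ref{cor:zeros}. Otherwise take independent $\psi,\chi\in\cV_t$. Their bracket is entire and
$O(z^{-1})$, hence zero. So $\ell_1(\psi)\ell_2(\chi)=\ell_2(\psi)\ell_1(\chi)$, and a
nontrivial combination of $\psi$ and $\chi$ is killed by $\ell_1$ and $\ell_2$.

For such a $\psi$, the linear polynomial \eqref{eq:cas} is zero. This is immediate if the two
functionals belong to different pairs. If $\ell_1=\ell_2=0$, the polynomial is $O(z^{-1})$ at
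infinity, and if $\ell_3=\ell_4=0$, it is $O(z^2)$ at zero.

Suppose both components of $\psi_\infty$ were nonzero. By $[\psi,S\psi]=0$, their ratio would
be multiplied by $q^{2\theta_\infty}$ under $z\mapsto qz$. This ratio is meromorphic at
infinity, so $q^{2\theta_\infty}\in q^\Z$, contrary to \eqref{eq:hyp}. Hence one component of
$\psi_\infty$ vanishes identically. The same argument at zero, with $\theta_0$, applies to
$\psi_0$. As $\psi_0\neq0$ and $\psi_\infty=\psi_0C$, an entry of $C(\cdot,t)$ vanishes
identically. \qed

\subsection{Reducible monodromy: proof of Proposition \ref{prop:exceptions}}\label{sec:red}
(i) The entry $C_{\alpha\beta}$ is a combination, with nonzero coefficients, of the two products
\[
\theta_q(q^{-\alpha\theta_0-\epsilon\sigma}z/t)\,\theta_q(q^{\epsilon\sigma-\beta\theta_\infty}z),
\qquad\epsilon=\pm .
\]
It can vanish identically only if these products have the same zeros. Since
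$2\sigma\notin\Lambda$, this requires $t\in q^{\Z+\beta\theta_\infty-\alpha\theta_0}$. The
ratio of the two coefficients is proportional to $s$, so at such a $t$ at most one value of
$s$ makes the entry vanish. By \eqref{eq:Cq}, this value is the same along the whole $q$-line.

(ii) Take $\theta_0=\theta_t=\theta_1=\frac15$, $\theta_\infty=\frac15+\frac{\pi i}{\log q}$ and
$\sigma=\frac14$, which satisfy \eqref{eq:hyp}. Let
$t_*=q^{\theta_\infty-\theta_0-1}=-1/q\in\cT$. At $t_*$, the entries of the first row of
$\Cin$ are nonzero multiples of $C^e_{21}/z$ and $C^e_{11}/z$. Choose $s$ so that this row is
proportional to $(-C^e_{21},C^e_{11})/z$. The first row of $C$ is then proportional to
$(0,\det C^e/z)$. By \eqref{eq:heine},
\[
\psi_0=\Bigl(\frac1{(q^{\pm\theta_1}z;q)_\infty},\ 0\Bigr),\qquad
\psi_\infty=\mathrm{const}\cdot\Bigl(0,\ \frac{(q^{1\pm\theta_1}/z;q)_\infty}{z}\Bigr)
\]
is a nonzero element of $\cV_{t_*}$, and it is killed by $\ell_1$ and $\ell_4$. By Corollary
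\ref{cor:zeros}, $\tau_1(t_*)=\tau_4(t_*)=0$. But $f=\infty$ on $E_1$ and $f=0$ on $E_4$, so
\eqref{eq:main} fails. \qed

\subsection{Proof of Theorem \ref{thm:formulas}}\label{sec:formulas}
Here we need two leading coefficients of Heine's system, from the same sources as
\eqref{eq:heine}. With $(K_\infty)_{12}=\varrho/z+O(z^{-2})$, they are
\begin{equation}\label{eq:h}
h_{\beta\alpha}=\frac{1-q^{\nu+\alpha x+\beta y}}{1-q},\qquad
\varrho=-\frac{q^x-q^{-x}}{q^{y-1}-q^{-y}}\,\frac{h_{11}h_{12}}{\det h}.
\end{equation}
In particular $\det h=-q^\nu(q^x-q^{-x})(q^y-q^{-y})/(1-q)^2$.

Let $\tau_1(t)\ne0$ and $\psi=\psi^{(1)}=p_UM^{-1}\omega=\omega-p_WM^{-1}\omega$, so that
$\ell_1(\psi)=1$. Put $\upsilon=p_Ue_1=e_1R^{-1}P$, which lies in $U\cap\cH_-Z$. Let
$\ell(\phi)=\oint\phi_1\,dz/(2\pi iz)$, so that $\cH_+Z=\cH_+\cap\ker\ell$. Then
\begin{equation}\label{eq:consts}
\ell_2(\omega)=\varrho^e,\qquad\ell(\omega)=h^e_{11},\qquad
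(\ell_3(\upsilon),\ell_4(\upsilon))=r^{-1}(-t)^{-\sigma}(h^i_{11},h^i_{12})D^{-1},
\end{equation}
and all four numbers are nonzero.

By Lemmas \ref{lem:tau} and \ref{lem:shift}, $\tau_j=\det M_j$. Here $M_j$ is the projection
onto the third space of Lemma \ref{lem:shift} along the second, plus the projection onto the
fourth along the first. Since $\omega\in\cH_+$ and $\upsilon\in\cH_-Z$, these sums are
\[
\begin{aligned}
M_2\phi&=M\phi-\frac{\ell_2(p_W\phi)}{\ell_2(\omega)}\,\omega,\\
M_j\phi&=M\phi-\frac{\ell_j(p_U\phi)}{\ell_j(\upsilon)}\,\upsilon
+\frac{\ell(\phi-p_W\phi)}{\ell(\omega)}\,\omega\qquad(j=3,4).
\end{aligned}
\]
They are perturbations of $M$ of rank one and two. Using $p_We_1=0$ and
$M^{-1}\upsilon=e_1$, we get
\[
\frac{\tau_2}{\tau_1}=1-\frac{\ell_2(\omega-\psi)}{\ell_2(\omega)}=\frac{\ell_2(\psi)}{\ell_2(\omega)},
\qquad
\frac{\tau_j}{\tau_1}=\det\begin{pmatrix}0&-\ell_j(\psi)/\ell_j(\upsilon)\\1/\ell(\omega)&*\end{pmatrix}
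=\frac{\ell_j(\psi)}{\ell_j(\upsilon)\,\ell(\omega)} .
\]
Substituting these values and \eqref{eq:consts} into \eqref{eq:f} gives
\[
f=t\,r^{-1}(-t)^{-2\sigma}\cdot
\frac{(q^{\theta_0}-q^{-\theta_0})h^i_{11}h^i_{12}}{\det h^i}\cdot
\frac{(h^e_{11})^2}{(q^{\theta_\infty-1}-q^{-\theta_\infty})\varrho^e\det h^e}\cdot
\frac{\tau_3\tau_4}{\tau_1\tau_2}.
\]
By \eqref{eq:h}, the two constant fractions multiply to $-m$. This is the formula for $f$.

By \eqref{eq:cas} and \eqref{eq:row}, $w$ is a constant multiple of $\ell_2(\psi)$, and hence
of $\tau_2/\tau_1$. Jimbo and Sakai \cite{JS} showed that $C(z,qt)=zC(z,t)$ implies
\[
\frac{w(t)}{w(t/q)}=\frac{q^{1-\theta_\infty}g(t)-1}{q^{\theta_\infty}g(t)-1};
\]
see \cite[\S2.1]{Rof} for this normalisation. Solving for $g$ completes the proof. \qed

\section{Conclusion}
The correspondence between the four tau functions and the four exceptional lines comes from
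one identity, the Casoratian \eqref{eq:cas}. It fails only at common zeros of the tau
functions, and these require reducible monodromy. Two matters are not treated here.
\begin{itemize}
\item Of the small time expansion \cite[Theorem 1.4]{DR}, we have needed and proved only the
leading term.
\item The other four exceptional lines lie above points with $f\in X$. It would be interesting
to find their tau functions, as asked in \cite{DR}, by imposing linear conditions on $\psi$ at
the points of $X$.
\end{itemize}

\begin{thebibliography}{CGL19}
\bibitem[AB06]{AB1} D. Arinkin and A. Borodin, \emph{Moduli spaces of d-connections and
difference Painlev\'e equations}, Duke Math. J. 134 (2006).
\bibitem[AB09]{AB2} D. Arinkin and A. Borodin, \emph{$\tau$-function of discrete isomonodromy
transformations and probability}, Compos. Math. 145 (2009).
\bibitem[Ber17]{Ber} M. Bertola, \emph{The Malgrange form and Fredholm determinants}, SIGMA 13
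(2017), 046.
\bibitem[CGL19]{CGL} M. Cafasso, P. Gavrylenko and O. Lisovyy, \emph{Tau functions as Widom
constants}, Comm. Math. Phys. 365 (2019).
\bibitem[DR26]{DR} H. Desiraju and P. Roffelsen, \emph{A Tau function for $q$-Painlev\'e VI as a
Fredholm determinant}, arXiv:2608.03345.
\bibitem[GR04]{GR} G. Gasper and M. Rahman, \emph{Basic Hypergeometric Series}, 2nd ed.,
Cambridge University Press, 2004.
\bibitem[Gav25]{Gav} P. Gavrylenko, \emph{Riemann-Hilbert problems, Fredholm determinants,
explicit combinatorial expansions, and connection formulas for the general $q$-Painlev\'e
III$_3$ tau functions}, arXiv:2501.01419.
\bibitem[GL18]{GL} P. Gavrylenko and O. Lisovyy, \emph{Fredholm determinant and Nekrasov sum
representations of isomonodromic tau functions}, Comm. Math. Phys. 363 (2018).
\bibitem[JM81]{JM} M. Jimbo and T. Miwa, \emph{Monodromy preserving deformation of linear
ordinary differential equations with rational coefficients. II}, Physica D 2 (1981).
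\bibitem[JNS17]{JNS} M. Jimbo, H. Nagoya and H. Sakai, \emph{CFT approach to the $q$-Painlev\'e
VI equation}, J. Integrable Syst. 2 (2017), arXiv:1706.01940.
\bibitem[JS96]{JS} M. Jimbo and H. Sakai, \emph{A $q$-analog of the sixth Painlev\'e equation},
Lett. Math. Phys. 38 (1996).
\bibitem[JR23]{JR} N. Joshi and P. Roffelsen, \emph{On the monodromy manifold of $q$-Painlev\'e
VI and its Riemann-Hilbert problem}, Comm. Math. Phys. 404 (2023), arXiv:2202.10597.
\bibitem[Kni16]{Kni} A. Knizel, \emph{Moduli spaces of $q$-connections and gap probabilities},
Int. Math. Res. Not. (2016), arXiv:1506.06718.
\bibitem[Rof24]{Rof} P. Roffelsen, \emph{On $q$-Painlev\'e VI and the geometry of Segre
surfaces}, Nonlinearity 37 (2024), arXiv:2305.17912.
\bibitem[SW85]{SW} G. Segal and G. Wilson, \emph{Loop groups and equations of KdV type}, Publ.
Math. IH\'ES 61 (1985).
\bibitem[Sim05]{Sim} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American
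Mathematical Society, 2005.
\end{thebibliography}

\end{document}
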